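\documentclass[twocolumn,prd,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sF}{\star_{\rm F}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\prf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Noncommutative fields in curved space with undeformed
quadratic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a generally covariant star product which, on every
oriented two-dimensional spacetime and to all orders, is associative,
unital and Hermitian and drops out of quadratic actions. We compute it
through third order and classify all products with these properties.
The construction works in every even dimension if the measure is
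multiplied by an explicit polynomial in the Pontryagin forms, and we
prove that from four dimensions on a correction of the measure is
unavoidable. The product extends to tensor fields. As a consequence,
the free massless scalar in two dimensions keeps its Weyl symmetry and
its constraint algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Moyal product of flat space is associative and Hermitian, has the
constant $1$ as its unit, and can be dropped from the quadratic terms
of an action. The last property keeps propagators undeformed and makes
vertices cyclic. Barcelos-Neto \cite{BN} carried the product to a
curved two-dimensional spacetime by using covariant derivatives. He
found that quadratic terms then receive curvature corrections, and that
the correction he analyzed has no Weyl symmetry. Products of this kind
also fail to be associative \cite{BFFLS,HR}.

\medskip
Part of what is lost can be recovered by known constructions. All the
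flat properties hold if the product is built on a flat symplectic
connection \cite{V1,V2}. Fedosov's product \cite{Fedosov} is covariant
and associative for any symplectic connection, but it deforms quadratic
terms, and its trace involves an infinite series in the curvature and
its derivatives. The plain integral is a trace for it only on special
backgrounds \cite{LFG,FLFG}; a compact Riemannian surface must have
constant curvature. Closed products, for which the plain integral is a
trace, exist on every symplectic manifold \cite{CFS,OMY}, and cyclic
products exist for unimodular Poisson structures \cite{FS,WC}. These
existence theorems do not provide a unital product given by a local
formula in the background fields. On the sphere, the Stratonovich--Weyl
product \cite{VGB} has all the desired properties, but its construction
uses the symmetry of the space.

\medskip
We show here that in $D=2$ none of these properties has to be given up,
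whatever the metric. The same is true in every even dimension, provided
that the measure is multiplied by a finite $\hat A$-polynomial in the
curvature. For $D\geq4$, no covariant unital product has the
uncorrected integral as a trace. Thus $D=2$ is the only dimension in
which the flat properties survive unchanged on all backgrounds.

Our inputs are Fedosov's product and the local index theorem of Feigin,
Felder and Shoikhet \cite{FFS}. We also borrow three ideas: changing a
trace density by an equivalence \cite{OMY}, taking the square root of
the trace pairing, as in Stratonovich--Weyl calculi \cite{VGB}, and
controlling the order of an equivalence as in Gutt and Rawnsley
\cite{GR}. All series are formal.

\medskip
Section II fixes the setting and collects the inputs. In Sec.~III we
construct the product, and compute and classify it in $D=2$. Section IV
deals with tensor fields and the symmetries of the action, and Sec.~V
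with the obstruction in higher dimensions. Section VI contains final
remarks, and auxiliary calculations are in the Appendix.

\section{Stating the problem}

A background is a manifold of dimension $D=2n$ with a nondegenerate
Poisson tensor $\theta^{\mu\nu}$ and a torsion-free connection such
that $\nabla\theta=0$. We write
$\{f,h\}=\theta^{\mu\nu}\partial_\mu f\,\partial_\nu h$ and
$\omega_{\mu\kappa}\theta^{\kappa\nu}=\delta_\mu^\nu$. The sign $\int$
includes the Liouville measure $|\omega^n|/n!$, and one field in each
integrand has compact support.

The case of Ref.~\cite{BN} is an oriented surface with its Levi-Civita
connection and $\theta^{\mu\nu}=\epsilon^{\mu\nu}/\sqrt{|g|}$. The
measure is then $\sqrt{|g|}\,d^2x$. We allow both signatures and put
$s={\rm sign}\det g$. In higher dimensions, any metric and any
nondegenerate Poisson tensor $\theta^{\mu\nu}(x)$ define a background,
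through the standard formula \cite{BCGRS}
\begin{align}
\omega(\nabla_XY,Z)={}&\omega(\nabla^g_XY,Z)
+\tfrac13(\nabla^g_X\omega)(Y,Z)\nonumber\\
&+\tfrac13(\nabla^g_Y\omega)(X,Z)\,,
\end{align}
where $\nabla^g$ is the Levi-Civita connection.

\medskip
We call a tensor or a (bi)differential operator {\it covariant} if it
is a finite sum, with coefficients independent of the background, of
contractions of $\theta$, $\omega$ and covariant derivatives of the
curvature and of the arguments. When $\nabla=\nabla^g$, the metric and
its inverse may also be used. The {\it weight} of a term is its number
of derivatives, a curvature counting as two. In a covariant series of
scalars or operators, the coefficient of $k^r$ must have weight $2r$.
This says that the noncommutativity parameter $k$ is the only
dimensionful constant. A series of vector fields $V$ is covariant if
$V^\mu\partial_\mu$ is.

If $P$ is a covariant operator, so is its transpose $P^t$, and
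integration by parts shows that $P1-P^t1$ is the divergence of a
covariant vector field.

A {\it covariant product} is a covariant series
$f\star h=fh+\sum_{r\geq1}k^rC_r(f,h)$ which is associative and
satisfies
\begin{align}
&1\star f=f\star1=f\,,\nonumber\\
&f\star h-h\star f=ik\{f,h\}+O(k^2)\,.
\end{align}
If $N=1+O(k)$ is covariant and $N1=1$, then {\it conjugation} by $N$,
\begin{equation}
f\star'h=N\bigl(N^{-1}f\star N^{-1}h\bigr)\,,
\label{conj}
\end{equation}
gives another covariant product. A scalar $\rho$ is a {\it trace
density} if $\int\rho\,f\star h=\int\rho\,h\star f$.

\medskip
The product of Ref.~\cite{BN} is
\begin{equation}
f\diamond h=\exp\Bigl(\frac{ik}{2}\,\theta^{\mu\nu}
\nabla^x_\mu\nabla^y_\nu\Bigr)f(x)h(y)\Big|_{x=y}\,.
\end{equation}
On a surface of scalar curvature $R$, Eq.~(\ref{AP2})
gives\footnote{Equation (3.2) of Ref.~\cite{BN} has $R$ where
Eq.~(\ref{AP2}) has $R/2$. Its conclusion is not affected.}
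\begin{equation}
\int f\diamond h=\int fh-\frac{sk^2}{16}\int R\,
\nabla^\mu f\,\nabla_\mu h+O(k^3)\,.
\label{defect}
\end{equation}
The problem is to remove this defect and all the higher ones, while
restoring associativity and keeping covariance.

\medskip
We start from Fedosov's product $\sF$, with no two-form added to the
Weyl curvature. It is known \cite{Fedosov,GR,Waldmann} to be a
covariant product with the following properties.
\begin{itemize}
\item[(a)] It is Hermitian,
$\overline{f\star h}=\bar h\star\bar f$, and $k\to-k$ exchanges the two
factors.
\item[(b)] $C_r$ has order at most $r$ in each argument.
\item[(c)] It differs from $\diamond$ only by terms containing the
curvature. In particular, it is the Moyal product in flat space.
\end{itemize}
Its first terms are \cite{LFG}
\begin{align}
f\sF h={}&fh+\frac{ik}{2}\{f,h\}-\frac{k^2}{8}P_2(f,h)\nonumber\\
&-\frac{ik^3}{48}P_3(f,h)+O(k^4)\,,
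\label{fed}
\end{align}
with
\begin{align}
P_2&=\theta^{\mu\nu}\theta^{\rho\lambda}\,
\nabla_\mu\nabla_\rho f\,\nabla_\nu\nabla_\lambda h\,,\nonumber\\
P_3&=\theta^{\mu\alpha}\theta^{\nu\beta}\theta^{\rho\gamma}
L_{\mu\nu\rho}(f)\,L_{\alpha\beta\gamma}(h)\,.
\end{align}
Here $L_{\mu\nu\rho}(f)=\omega_{\mu\kappa}
({\cal L}_X\Gamma)^\kappa_{\nu\rho}$ is the Lie derivative of the
connection along $X^\kappa=\theta^{\kappa\lambda}\partial_\lambda f$.
It is totally symmetric.

\medskip
Let ${\cal R}$ be the matrix of curvature two-forms. We define a scalar
$\sigma$ by
\begin{equation}
\sigma\,\frac{\omega^n}{n!}=\Bigl[e^{\omega}\,
{\det}^{1/2}\frac{k{\cal R}/2}{\sin(k{\cal R}/2)}\Bigr]_{2n},
\label{sigma}
\end{equation}
where the bracket selects the part of top degree. This is a real
polynomial in $k^2$ with no derivatives of the curvature. In the lowest
dimensions it is exactly
\begin{align}
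\sigma&=1 &&(D=2)\,,\nonumber\\
\sigma&=1+\frac{k^2}{24}\,
\frac{\tr{\cal R}\wedge{\cal R}}{\omega\wedge\omega}&&(D=4)\,.
\end{align}
The second input is the following form of the local index theorem.

\begin{lemma}\label{index}
There is a covariant series of vector fields $V=O(k^2)$, real and even
in $k$, such that $\rho=\sigma+\nabla_\mu V^\mu$ is a trace density
for $\sF$.
\end{lemma}

\prf
Put $\varepsilon=ik$. Let $\mathfrak g$ be the polynomial Weyl algebra
over $\mathbb C[\varepsilon,\varepsilon^{-1}]$, with bracket
$[a,b]/\varepsilon$, and let $\mathfrak h$ be the sum of
$\mathfrak{sp}_{2n}$ and the center. The algebra is graded, the
generators having degree one and $\varepsilon$ degree two. Fedosov's
flat connection is $\nabla+[A,\,\cdot\,]/\varepsilon$, where $A$ is a
one-form with values in the completed algebra. Both $A$ and the flat
section $\hat f$ associated with $f$ have covariant coefficients.
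Evaluation on $A$ is a chain map from relative cochains of
$(\mathfrak g,\mathfrak h)$ to differential forms.

Reference \cite{FFS} constructs a homogeneous relative $2n$-cocycle
$\Theta$ with values in $\mathfrak g^*$ and proves two facts about it.
First (Sec.~4 there), the integral of $\Theta(A,\dots,A)(\hat f)$ is a
trace. After a constant normalization this form is $(Pf)\,\omega^n/n!$,
where $P=1+O(k)$ is covariant. Hence $\rho=P^t1$ is a trace density.
Second (Theorem 5.1 there), the cocycle $\Theta(\cdots)(1)$ is
cohomologous in the relative complex, up to normalization, to the
Chern--Weil cocycle of the invariant function
\begin{equation*}
e^z\,{\det}^{1/2}\frac{\varepsilon X/2}{\sinh(\varepsilon X/2)}\,,
\qquad (X,z)\in\mathfrak h\,.
\end{equation*}

The differential respects the grading, so the cochain $b$ relating the
two cocycles can be taken homogeneous. Then only finitely many terms of
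$A$ contribute to each power of $k$ in $b(A,\dots,A)$, and this form is
covariant because $b$ is $\mathfrak{sp}_{2n}$-invariant. The
Chern--Weil cocycle, evaluated on $A$, gives the form (\ref{sigma}) for
the connection obtained by adding to $\nabla$ the $\mathfrak h$-part of
$A$. Removing that part changes the form by the exterior derivative of
the transgression form, which is again covariant. Therefore $P1-\sigma$
is a covariant divergence, and so is $\rho-\sigma$.

By (a), complex conjugation and $k\to-k$ send trace densities to trace
densities. They fix $\sigma$, so we may average $V$ over both
operations. No term of order $k^0$ is allowed by weight.
\eop

For $D=2$ the Appendix gives a second proof, which uses only the global
index theorem.

\section{The integral property of the new product}

\begin{theorem}\label{main}
In every even dimension there is a covariant product with the
properties {\rm(a)}, {\rm(b)} and {\rm(c)} such that, on every
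background and to all orders in $k$,
\begin{equation}
\int\sigma\,f\star h=\int\sigma\,fh\,.
\label{moyal}
\end{equation}
In particular, on every oriented surface,
\begin{equation}
\int d^2x\sqrt{|g|}\;f\star h=\int d^2x\sqrt{|g|}\;fh\,.
\label{moyal2}
\end{equation}
\end{theorem}

\noindent
By associativity, $\int\sigma\,f_1\star\dots\star f_p$ is then cyclic
for every $p$.

\medskip
\prf
Write $\langle f,h\rangle=\int\sigma fh$, and let $\dagger$ be the
adjoint for this bilinear form. Since $\sigma=1+O(k^2)$ is an
invertible series, adjoints of covariant series are covariant.

We first correct the measure. With $V$ from Lemma~\ref{index}, put
\begin{equation}
T=1-\sigma^{-1}V^\mu\partial_\mu\,.
\end{equation}
Then $T1=1$ and $\int\sigma\,Tf=\int\rho f$. Let $\circ$ be the
conjugate of $\sF$ by $T$. It has the trace density $\sigma$, and it
satisfies (a) because $T$ is real and even.

Next we correct the quadratic term. Moving all derivatives off the
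first field defines a unique covariant series $G=1+O(k)$ by
\begin{equation}
\int\sigma\,f\circ h=\langle f,Gh\rangle\,.
\label{gram}
\end{equation}
The trace property gives $G^\dagger=G$, and $f\circ1=f$ gives $G1=1$.
By (a) and $G^\dagger=G$, the series $G$ is real and even. Its square
root, defined by the binomial series, is covariant and has the same
properties. Let $\star$ be the conjugate of $\circ$ by $G^{1/2}$, that
is, the conjugate of $\sF$ by
\begin{equation}
U=G^{1/2}\,T\,.
\label{U}
\end{equation}
This is a covariant product satisfying (a). Using $G^{1/2}1=1$, we find
\begin{align}
\int\sigma\,f\star h
&=\bigl\langle G^{1/2}1,\,G^{-1/2}f\circ G^{-1/2}h\bigr\rangle
\nonumber\\
&=\bigl\langle G^{-1/2}f,\,G\,G^{-1/2}h\bigr\rangle
=\langle f,h\rangle\,,
\end{align}
which is (\ref{moyal}). In flat space $T=G=1$, so (c) holds.

It remains to prove (b). Call a series of operators {\it tame} if its
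coefficient of $k^r$ has order at most $r$. Property (b) says that all
operators of left and right multiplication are tame. Call
$X=\sum_{r\geq1}k^rX_r$ {\it admissible} if $X_r$ has order at most
$r+1$. A commutator lowers the sum of the orders by one. Hence
$e^XBe^{-X}$ is tame whenever $X$ is admissible and $B$ is tame.
Conjugation of a product by $e^X$ therefore preserves (b).

The coefficient of $k^r$ in $\log T$ has order at most $r/2$, so
$\circ$ satisfies (b). Let $\ell_fh=f\circ h$ and $r_fh=h\circ f$. The
identity $\int\sigma\,f\circ h\circ u=\int\sigma\,h\circ u\circ f$
reads
\begin{equation}
G\,r_f\,G^{-1}=\ell_f^\dagger\,,
\end{equation}
and the right side is tame. We show by induction that $X=\log G$ is
admissible. Suppose that $Y=\sum_{j<r}k^jX_j$ is admissible, and put
$H=e^{-Y}G=1+k^rX_r+\dots$. Then
$Hr_fH^{-1}=e^{-Y}\ell_f^\dagger e^Y$ is tame. Its coefficient of $k^r$
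is that of $r_f$ plus $[X_r,f]$. Thus $[X_r,f]$ has order at most $r$
for every function $f$, and so $X_r$ has order at most $r+1$. Since
$G^{1/2}=e^{X/2}$, the product $\star$ satisfies (b).
\eop

On a surface we can write down the first terms and determine how much
freedom is left.

\begin{theorem}\label{surf}
For $D=2$, the product of Theorem~\ref{main} is given by
Eq.~{\rm(\ref{explicit})} below. The covariant products satisfying
{\rm(\ref{moyal2})} are exactly its conjugates by covariant series
$N=1+O(k)$ with $N1=1$ and $N^tN=1$. All of them agree through order
$k^2$, and those satisfying {\rm(a)} agree through order $k^3$. On a
surface of constant curvature they agree to all orders.
\end{theorem}

\begin{widetext}
\begin{align}
f\star h={}&fh+\frac{ik}{2}\{f,h\}-\frac{k^2}{8}P_2(f,h)
+\frac{sk^2}{16}R\,\nabla^\mu f\,\nabla_\mu h
-\frac{ik^3}{48}P_3(f,h)\nonumber\\
&+\frac{isk^3}{192}\Bigl[(3R^2-\Box R)\{f,h\}
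+6R\,\theta^{\mu\nu}\nabla_\mu\nabla_\rho f\,\nabla_\nu\nabla^\rho h
-3\,\Box f\,\{R,h\}-3\,\Box h\,\{f,R\}\Bigr]+O(k^4)\,.
\label{explicit}
\end{align}
\end{widetext}

\prf
Equation (\ref{Arho}) gives $\rho=1+sk^2\Box R/48+O(k^4)$. The only
covariant vectors of weight three are $\nabla^\mu R$ and
$\theta^{\mu\nu}\partial_\nu R$. The second generates a derivation of
both $fh$ and $\{f,h\}$, so including it in $V$ would not change the
product through order $k^3$. We may thus take
$V^\mu=sk^2\nabla^\mu R/48+O(k^4)$. Equations (\ref{gram}) and
(\ref{AP2}) then give
\begin{equation}
Gh=h+\frac{sk^2}{16}\nabla^\mu(R\,\nabla_\mu h)+O(k^4)\,.
\end{equation}
Hence $U=1+k^2U_2+O(k^4)$, with
\begin{equation}
U_2=s\Bigl(\frac{1}{32}R\,\Box
+\frac{1}{96}\nabla^\mu R\,\partial_\mu\Bigr)\,.
\end{equation}
Write $\delta B(f,h)=B(fh)-f\,Bh-h\,Bf$. Conjugation by $U$ adds to
(\ref{fed}) the terms
\begin{equation*}
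k^2\delta U_2(f,h)+\frac{ik^3}{2}
\bigl(U_2\{f,h\}-\{U_2f,h\}-\{f,U_2h\}\bigr).
\end{equation*}
With (\ref{Abox}) and (\ref{Alie}), this yields (\ref{explicit}).

If $N1=1$ and $N^tN=1$, then $N^t1=1$, so conjugation by $N$ preserves
(\ref{moyal2}). Conversely, take two covariant products that satisfy
(\ref{moyal2}) and agree below order $k^r$. By associativity, their
difference $c$ at this order is a Hochschild cocycle.
Lemma~\ref{hkr} of the Appendix gives
\begin{equation}
c(f,h)=\delta B(f,h)+b\,\{f,h\}\,,
\end{equation}
where $B$ and $b$ are covariant and $B1=0$.

For $r=1$ we have $b=0$ by definition. For $r>1$, the antisymmetric
part of $\int c(f,h)=0$ shows that $b$ is locally constant on every
surface. It has positive weight, so it vanishes where the metric is
flat. A small neighborhood of any point can be joined to a flat region
inside a connected surface, and therefore $b=0$.

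The condition $\int\delta B(f,h)=0$ now says that $B+B^t$ is
multiplication by $B^t1$. Since $B1=0$, we have
$B^t1=-\nabla_\mu W^\mu$ with $W$ covariant. Replacing $B$ by
$B-W^\mu\partial_\mu$ leaves $\delta B$ unchanged and makes $B^t=-B$.
Conjugation by $\exp(k^rB)$ removes $c$ and preserves (\ref{moyal2}).
Iterating over $r$ produces $N$.

A nonzero operator with $B^t=-B$ has odd order, and there are no
covariant tensors of weight one. Hence $B=0$ for $r=1$. For $r=2$, the
operator $B$ is a divergence-free vector field of weight three, and so
a multiple of $\{R,\,\cdot\,\}$. This has no effect through order
$k^3$. The next step changes $C_3$ by the symmetric expression
$\delta B$, whereas (a) makes $C_3$ antisymmetric. Finally, for
constant curvature every covariant operator is a polynomial in $\Box$.
It is therefore symmetric, and $B=0$ for all $r$.
\eop

As a check, let $x_a$ be the Cartesian coordinates on the unit sphere,
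with $\{x_a,x_b\}=\epsilon_{abc}x_c$. Here $R=2$,
$\nabla_\mu\nabla_\nu x_a=-x_ag_{\mu\nu}$ and $L(x_a)=0$. Through order
$k^3$, Eq.~(\ref{explicit}) gives $\sum_ax_a\star x_a=1$ and
\begin{equation}
x_a\star x_b-x_b\star x_a
=ik\Bigl(1+\frac{k^2}{8}\Bigr)\epsilon_{abc}x_c\,.
\end{equation}
For $k=1/(j+\frac12)$ these are the expanded relations of the spin-$j$
matrices $J_a/\sqrt{j(j+1)}$, in agreement with Ref.~\cite{VGB}.

\section{Tensor fields and diffeomorphism symmetry}

A kinetic term multiplies a covector by a vector, so the product must
be extended beyond scalars. Let $E$ be a tensor, spinor or gauge
bundle, with a connection preserving a nondegenerate Hermitian form of
any signature. Covariant expressions may now contain the curvature of
$E$, which has weight two. We arrange the fields into sections of
${\rm End}(\mathbb C\oplus E)$,
\begin{equation}
\begin{pmatrix}f&\alpha\\ v&M\end{pmatrix},
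\label{block}
\end{equation}
where $v$, $\alpha$ and $M$ are sections of $E$, $E^*$ and
${\rm End}\,E$. Thus scalars act on $v$ from the right and
endomorphisms act from the left. The two sides cannot in general be
identified: for a line bundle, their characteristic classes differ by a
multiple of $c_1(E)$ \cite{BW}.

\begin{theorem}\label{tensor}
The product of Theorem~\ref{main} extends to a covariant, associative
and Hermitian deformation of the multiplication of the matrices
{\rm(\ref{block})}. It respects the blocks, has the identity matrix as
its unit, reduces to the Moyal product when both curvatures vanish, and
satisfies
\begin{equation}
\int\sigma\,\alpha\star v=\int\sigma\,\alpha(v)\,.
\label{moyalE}
\end{equation}
\end{theorem}

\prf
Fedosov's construction applies to endomorphism bundles
\cite{Fedosov,Waldmann}. Our connection is block diagonal, so the
resulting product respects the blocks and equals $\sF$ on scalars. It
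is Hermitian, because the recursion defining it commutes with the
involution $*$; positivity of the form plays no role in this.

Define covariant series $G_E=1+O(k)$ and $H$ by
\begin{equation}
\int\rho\,\alpha\sF v=\int\sigma\,\alpha(G_Ev)\,,\qquad
H=G_E^{1/2}.
\end{equation}
Let $H^\dagger$ act on $E^*$ by
$\int\sigma\,(H^\dagger\alpha)(v)=\int\sigma\,\alpha(Hv)$. Since $\rho$
is real, the form $\int\rho\,w^*\sF v$ is Hermitian. Hence $G_E$ and
$H$ are self-adjoint for $\int\sigma\,w^*(v)$, which means that
$(Hv)^*=H^\dagger v^*$.

Conjugate Fedosov's product by the map
\begin{equation}
(f,\alpha,v,M)\mapsto(Uf,\,H^\dagger\alpha,\,Hv,\,M)\,.
\end{equation}
This map fixes the identity matrix, commutes with the involution, and
is trivial when the curvatures vanish. Using
$\int\sigma\,Uf=\int\rho f$, we obtain
\begin{align}
\int\sigma\,\alpha\star v
&=\int\rho\,\bigl((H^\dagger)^{-1}\alpha\bigr)\sF\bigl(H^{-1}v\bigr)
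\nonumber\\
&=\int\sigma\,\alpha\bigl(H^{-1}G_EH^{-1}v\bigr)\,,
\end{align}
which is (\ref{moyalE}).
\eop

Now let $D=2$, and let $E$ be the complexified tangent bundle. For a
real scalar, take $v=\nabla^\mu\phi$ and
$\alpha=v^*=\partial_\mu\phi$. The action
\begin{equation}
S=-\int\Bigl(\tfrac12\,\partial_\mu\phi\star\nabla^\mu\phi
+\tfrac12m^2\phi\star\phi+\sum_{p\geq3}\lambda_p\,\phi^{\star p}\Bigr)
\label{action}
\end{equation}
is real. At each order in $k$ it is invariant under diffeomorphisms,
acting in the ordinary way on $\phi$ and $g_{\mu\nu}$. By
Theorems~\ref{main} and \ref{tensor}, its free part is exactly
\begin{equation}
S_0=-\frac12\int d^2x\sqrt{|g|}\,
\bigl(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+m^2\phi^2\bigr)\,.
\end{equation}

Reference \cite{BN} studied the constraints of a quadratic correction
of the type (\ref{defect}). It found two primary first-class
constraints instead of three, and left the closure of the
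diffeomorphism algebra unverified. With the present product no such
correction occurs at any order. The canonical structure of the free
massless theory is therefore the commutative one. There are three
primary constraints $\pi^{\mu\nu}\approx0$, the two secondary
constraints generate the usual diffeomorphism algebra, and the Weyl
symmetry is intact. Noncommutativity enters through the vertices only.
For instance,
\begin{align}
\int\phi^{\star3}={}&\int\phi^3+\frac{k^2}{16}\int\phi\,
\bigl[sR\,\nabla^\mu\phi\nabla_\mu\phi-2P_2(\phi,\phi)\bigr]
\nonumber\\
&+O(k^4)\,.
\end{align}

\section{Higher dimensions}

Theorems~\ref{main} and \ref{tensor} hold for $D\geq4$, and $\sigma=1$
on backgrounds with vanishing Pontryagin forms, such as products of
surfaces. One may ask whether a better covariant product would dispense
with $\sigma$ altogether. It would not, even if we consider only
K\"ahler backgrounds, allow the product to depend on the metric, and
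drop (a), (b) and (c).

Let $Z$ be the product of Eguchi--Hanson space \cite{EH} with flat
$\mathbb R^{D-4}$. It is K\"ahler and Ricci flat, with
$\omega=\omega_1+\omega_2$, and the scalar
$Q=R_{\mu\nu\rho\lambda}R^{\mu\nu\rho\lambda}=384\,a^8/r^{12}$ is not
constant. The curvature of the first factor is anti-self-dual, so
$\tr{\cal R}\wedge{\cal R}=\frac14Q\,\omega_1\wedge\omega_1$. Hence
$\sigma=1+k^2Q/96$ on $Z$.

\begin{theorem}\label{nogo}
Let $\star$ be any covariant product on K\"ahler manifolds of dimension
$D\geq4$, and let $\tilde\rho=1+O(k)$ be a covariant trace density for
it. Then, on $Z$,
\begin{equation}
\tilde\rho=1+\frac{k^2}{96}\,Q+O(k^3)\,.
\label{forced}
\end{equation}
In particular, no covariant product in $D\geq4$ satisfies
$\int f\star h=\int h\star f$ on all backgrounds.
\end{theorem}

\prf
We first list the covariant tensors of low weight on $Z$. In a unitary
frame every contraction pairs a holomorphic with an antiholomorphic
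index. A contraction inside one curvature tensor gives the Ricci tensor
and vanishes. A divergence of the curvature vanishes by the Bianchi
identity. This eliminates all terms linear in the curvature that have
weight at most four and at most two free indices. In particular,
scalars and bivectors of weight two vanish, and so do vectors of weight
one or three.

At weight four there remain two curvatures joined by four or three
contractions. They give $Q$ and
$R_{\mu\rho\lambda\kappa}R_\nu{}^{\rho\lambda\kappa}$. By the
four-dimensional Lanczos identity, the latter is $Q/4$ times the
Eguchi--Hanson metric. Thus scalars of weight four are multiples of
$Q$, and two-forms of weight four are
\begin{equation}
Q\,(c_1\omega_1+c_2\omega_2)
\label{twoform}
\end{equation}
with constant $c_1$, $c_2$. Since $dQ\neq0$, and multiplication by
$\omega_1$ is injective on one-forms in four dimensions, such a form is
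closed only if it is zero.

We now compare $\star$ with $\sF$ by means of Lemma~\ref{hkr}. Their
difference at order $k$ is a symmetric cocycle, which a covariant
conjugation removes. The difference at order $k^2$ is then a coboundary
plus a bivector of weight two. A second conjugation removes the
coboundary, and the bivector vanishes on $Z$. Call the resulting
product $\star'$, and the total conjugating operator $N$.

On $Z$, the products $\star'$ and $\sF$ agree through order $k^2$.
Their commutators therefore differ at order $k^3$ by a covariant
bivector $\beta$ of weight four. Subtracting their Jacobi identities at
order $k^4$ shows that the Schouten bracket $[\theta,\beta]$ vanishes.
Equivalently, the two-form obtained by lowering the indices of $\beta$
with $\omega$ is closed. By (\ref{twoform}), $\beta=0$. The two
commutators thus agree on $Z$ up to $O(k^4)$.

The product $\star'$ has the trace density $(N^{-1})^t\tilde\rho$.
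Since $N1=1$, this differs from $\tilde\rho$ by a covariant divergence,
as $\rho$ does from $\sigma$. Covariant divergences are $O(k^3)$ on
$Z$, because vectors of weight one and three vanish. Also
$\tilde\rho=1+ck^2Q+O(k^3)$ on $Z$ for some constant $c$. Subtracting
the trace identities of $\star'$ and $\sF$ at order $k^3$, we get
\begin{equation}
\Bigl(c-\frac1{96}\Bigr)\int Q\,\{f,h\}=0
\end{equation}
for all $f$ and $h$. As $Q$ is not constant, $c=1/96$.
\eop

The proof is local and involves only the orders up to $k^3$ of the
commutator. It shows that the closed products of Ref.~\cite{OMY} cannot
be chosen covariantly for $D\geq4$. The same holds for products obeying
the cyclic identity $\int(f\star h)u=\int f(h\star u)$ of
Refs.~\cite{FS,WC}, if $1$ is to be their unit. Indeed, $u=1$ would
give $\int f\star h=\int fh$.

\section{Conclusion}

The loss of the Moyal properties found in Ref.~\cite{BN} comes from the
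choice of product, and is not forced by curvature. In two dimensions,
one covariant product keeps associativity, the unit, Hermiticity and
the undeformed quadratic action on every background. Its first
corrections are uniquely fixed and are given by (\ref{explicit}). In
higher dimensions the same properties hold with the measure
(\ref{sigma}), whose leading correction is forced on Eguchi--Hanson
space. This also covers the spacetime-dependent $\theta^{\mu\nu}$
suggested in Ref.~\cite{BN}, when it is Poisson and nondegenerate.

\medskip
We have not addressed the convergence of the series or the case of
degenerate $\theta^{\mu\nu}$. The vertices of (\ref{action}) still
contain time derivatives of arbitrarily high order, and our results do
not settle the unitarity of the interacting theory.

\appendix
\section{Auxiliary relations}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

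On a surface put $K=R/2$, so that $R_{\mu\nu}=Kg_{\mu\nu}$. We have
\begin{equation}
\theta^{\mu\nu}\theta^{\rho\lambda}
=s\bigl(g^{\mu\rho}g^{\nu\lambda}-g^{\mu\lambda}g^{\nu\rho}\bigr)
\end{equation}
and $\Box\nabla_\mu f=\nabla_\mu\Box f+K\nabla_\mu f$. These imply
\begin{equation}
\int P_2(f,h)=\frac s2\int R\,\nabla^\mu f\,\nabla_\mu h
\label{AP2}
\end{equation}
and
\begin{align}
\Box\{f,h\}={}&\{\Box f,h\}+\{f,\Box h\}+R\{f,h\}\nonumber\\
&+2\theta^{\mu\nu}\nabla_\mu\nabla_\rho f\,\nabla_\nu\nabla^\rho h\,.
\label{Abox}
\end{align}
For any vector field $W$,
\begin{equation}
W\{f,h\}-\{Wf,h\}-\{f,Wh\}=-(\nabla_\mu W^\mu)\{f,h\}\,.
\label{Alie}
\end{equation}

\medskip
{\it The trace density.} On a surface,
\begin{equation}
L_{\mu\nu\rho}(f)=\nabla_\mu\nabla_\nu\nabla_\rho f
+Kg_{\nu\rho}\nabla_\mu f\,.
\end{equation}
Choose a null frame with $g_{+-}=1$, complex if $s=1$. Then
$\theta^{+-}=\tau$ with $\tau^2=-s$. Subscripts on scalars denote
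covariant derivatives, and $\Delta=\nabla_+\nabla_-=\Box/2$ on scalars.
On a component with $q$ more lower indices $+$ than $-$, we have
$[\nabla_-,\nabla_+]=qK$. Hence $L_{+++}(f)=f_{+++}$ and
\begin{equation}
L_{++-}(f)=\nabla_-f_{++}=(\Delta f)_++Kf_+\,,
\end{equation}
and likewise with $+$ and $-$ exchanged. In this frame
\begin{align}
P_3={}&\tau^3\bigl[f_{+++}h_{---}-3L_{++-}(f)L_{+--}(h)\bigr]
\nonumber\\
&-(f\leftrightarrow h)\,.
\end{align}
Two integrations by parts give
\begin{equation*}
\int f_{+++}h_{---}
=\int\bigl[L_{++-}(f)L_{+--}(h)-2Kf_{++}h_{--}\bigr].
\end{equation*}
Therefore $\int P_3=-2\tau^3[J(f,h)-J(h,f)]$, where
\begin{align}
J&=\int\bigl[L_{++-}(f)L_{+--}(h)+Kf_{++}h_{--}\bigr]\nonumber\\
&=\int\bigl[L_{++-}(f)(\Delta h)_--K_-f_{++}h_-\bigr]\nonumber\\
&=\int\bigl[(\Delta f)_+(\Delta h)_--K\Delta f\Delta h
+\Delta K\,f_+h_-\bigr].
\end{align}
The first two terms in the last line are symmetric in $f$ and $h$ after
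integration. So
\begin{equation}
\int P_3(f,h)=\frac s2\int\Box R\,\{f,h\}\,.
\end{equation}
The trace condition for (\ref{fed}) at order $k^3$ is
$\int\rho_2\{f,h\}=\frac1{24}\int P_3$, where $\rho_r$ is the
coefficient of $k^r$ in $\rho$. It fixes the covariant scalar $\rho_2$:
\begin{equation}
\rho=1+\frac{sk^2}{48}\,\Box R+O(k^4)\,.
\label{Arho}
\end{equation}

\medskip
{\it Lemma~\ref{index} in two dimensions.} Let $\rho$ be the covariant
density of the canonical trace, normalized to start with $1$. The index
theorem \cite{Fedosov,NT} gives $\int\rho_r=0$ on every torus for
$r\geq1$. Under $g\to e^{2tu}g$, the variation of $\sqrt{|g|}\,\rho_r$
at $t=0$ is $\sqrt{|g|}\,\Lambda u$, for a covariant operator
$\Lambda$. Every local metric occurs on a torus, so $\Lambda^t1=0$.
Taking $u=1$ gives $\Lambda1=(2-2r)\rho_r$. Since
$\Lambda1-\Lambda^t1$ is a covariant divergence, so is $\rho_r$ for
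$r\geq2$. Averaging over $k\to-k$ and complex conjugation finishes the
proof.

\medskip
{\it Cocycles.} The last relation is the Hochschild--Kostant--Rosenberg
theorem in degree two, with covariance made explicit. It holds in any
dimension.

\begin{lemma}\label{hkr}
Let $c$ be a covariant bidifferential operator that vanishes when
either argument is constant and satisfies
\begin{equation*}
f\,c(h,u)-c(fh,u)+c(f,hu)-c(f,h)\,u=0\,.
\end{equation*}
Then $c(f,h)=\delta B(f,h)+\beta^{\mu\nu}\partial_\mu f\,
\partial_\nu h$, where $B$ is a covariant operator with $B1=0$ and
$\beta$ is a covariant antisymmetric tensor.
\end{lemma}

\prf
Write $c$ in terms of symmetrized covariant derivatives. These are
ordinary derivatives at the origin of normal coordinates, so the
polynomial symbol of $c$ obeys
\begin{equation*}
c(\xi,\eta)+c(\xi+\eta,\zeta)=c(\eta,\zeta)+c(\xi,\eta+\zeta)\,.
\end{equation*}
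Treat each total degree $p\geq2$ separately. For $p=2$, let $\beta$ be
the antisymmetric part, and give $B$ the symbol $c(\xi,\xi)/2$.

For $p>2$, put $w(\xi)=\partial_\eta c(\xi,\eta)|_{\eta=0}$.
Differentiating at $\zeta=0$ gives
$\partial_\eta c(\xi,\eta)=w(\xi+\eta)-w(\eta)$. The curl of $w$ is
thus constant. It is homogeneous of degree $p-2>0$, so it vanishes.
Hence $w=\partial t$ with $t=\xi\cdot w/p$, and
$c=t(\xi+\eta)-t(\xi)-t(\eta)$. We give $B$ the symbol $t$. These
operations only permute the indices of the coefficient tensors and take
linear combinations, so they preserve covariance and weight.
\eop

\begin{thebibliography}{99}

\bibitem{BN} J. Barcelos-Neto, {\it Noncommutative fields in curved
space}, arXiv:hep-th/0212094.

\bibitem{BFFLS} F. Bayen, M. Flato, C. Fronsdal, A. Lichnerowicz, and
D. Sternheimer, Ann. Phys. (N.Y.) {\bf 111}, 61 (1978).

\bibitem{HR} E. Harikumar and V. O. Rivelles, {\it Noncommutative
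gravity}, arXiv:hep-th/0607115.

\bibitem{V1} D. V. Vassilevich, {\it Diffeomorphism covariant star
products and noncommutative gravity}, arXiv:0904.3079.

\bibitem{V2} D. V. Vassilevich, {\it Tensor calculus on noncommutative
spaces}, arXiv:1001.0766. For flat connections, closedness of a
conjugated product is related there to orthogonality of the conjugating
operator.

\bibitem{Fedosov} B. V. Fedosov, J. Diff. Geom. {\bf 40}, 213 (1994);
{\it Deformation Quantization and Index Theory} (Akademie Verlag,
Berlin, 1996).

\bibitem{LFG} L. La Fuente-Gravy, {\it Infinite dimensional moment map
geometry and closed Fedosov's star products}, arXiv:1502.06496.

\bibitem{FLFG} A. Futaki and L. La Fuente-Gravy, {\it Quantum moment
map and obstructions to the existence of closed Fedosov star products},
arXiv:2007.02543.

\bibitem{CFS} A. Connes, M. Flato, and D. Sternheimer, Lett. Math.
Phys. {\bf 24}, 1 (1992).

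\bibitem{OMY} H. Omori, Y. Maeda, and A. Yoshioka, Lett. Math. Phys.
{\bf 26}, 285 (1992). See also M. Flato and D. Sternheimer,
arXiv:hep-th/9409053.

\bibitem{FS} G. Felder and B. Shoikhet, Lett. Math. Phys. {\bf 53}, 75
(2000).

\bibitem{WC} T. Willwacher and D. Calaque, {\it Formality of cyclic
cochains}, arXiv:0806.4095.

\bibitem{VGB} J. C. V\'arilly and J. M. Gracia-Bond\'{\i}a, Ann. Phys.
(N.Y.) {\bf 190}, 107 (1989).

\bibitem{FFS} B. Feigin, G. Felder, and B. Shoikhet, Duke Math. J.
{\bf 127}, 487 (2005), arXiv:math/0311303. The local Riemann--Roch
formula proved there goes back to Feigin and Tsygan.

\bibitem{GR} S. Gutt and J. Rawnsley, Lett. Math. Phys. {\bf 66}, 123
(2003), arXiv:math/0304498.

\bibitem{BCGRS} P. Bieliavsky, M. Cahen, S. Gutt, J. Rawnsley, and
L. Schwachh\"ofer, Int. J. Geom. Methods Mod. Phys. {\bf 3}, 375
(2006).

\bibitem{Waldmann} S. Waldmann, Lett. Math. Phys. {\bf 60}, 157 (2002),
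arXiv:math/0201181.

\bibitem{BW} H. Bursztyn and S. Waldmann, Commun. Math. Phys.
{\bf 228}, 103 (2002), arXiv:math/0106178.

\bibitem{EH} T. Eguchi and A. J. Hanson, Phys. Lett. B {\bf 74}, 249
(1978).

\bibitem{NT} R. Nest and B. Tsygan, Commun. Math. Phys. {\bf 172}, 223
(1995).

\end{thebibliography}

\end{document}
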